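\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Generalized $F$-signature via interpolation]{Generalized $F$-signature of invariant subrings via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35, 13A50.}
\keywords{$F$-signature, modules of covariants, invariant subrings}

\begin{abstract}
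Let $R$ be the invariant subring of a finite linear group $G$ that has order prime to the characteristic and contains no pseudo-reflections.
Hashimoto and Nakajima proved that the normalized multiplicity of an indecomposable module of covariants in ${}^eR$ tends to its rank divided by $|G|$.
We give a short, self-contained proof based on one interpolation identity.
The identity yields both the uniqueness of the multiplicities and their limits, without characters, reflexive modules or a prior existence theorem for the limits.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$.
Fix a $k$-vector space $V$ of dimension $d\geq1$ and a finite group $G\subset\GL(V)$ whose order $m$ is prime to $p$.
We assume that $G$ has no pseudo-reflections, so $\rank(1-g)\geq2$ for every $g\neq1$ in $G$.
Put $S=\Sym V$, $\fkm=VS$ and $R=S^G$.
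For $e\geq0$ we write $q=p^e$, and ${}^eM$ stands for an $R$-module $M$ with scalars restricted along $r\mapsto r^q$.

Representations of $G$ are finite dimensional over $k$, and $\otimes$ means $\otimes_k$.
A representation $U$ has a module of covariants $M(U)=(S\otimes U)^G$.
List the irreducible representations as $V_0=k,V_1,\dots,V_n$, and put $M_i=M(V_i)$, so that $M_0=R$.
K.~Smith and M.~Van den Bergh \cite[Proposition~3.2.1]{SVdB} showed that there is a decomposition
\begin{equation}\label{decomp}
{}^eR\cong M_0^{\oplus c_{0,e}}\oplus\cdots\oplus M_n^{\oplus c_{n,e}}.
\end{equation}
The limit of $c_{0,e}/q^d$ is the $F$-signature of C.~Huneke and G.~Leuschke \cite{HL}.
It equals $1/|G|$ by a result of K.-i.~Watanabe and K.~Yoshida \cite[Theorem~4.2]{WY}.
M.~Hashimoto and Y.~Nakajima found the limit for every summand.

\begin{thm}[{\cite[Corollary~2.5, Theorem~3.4]{HN}}]\label{HN}
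The numbers $c_{i,e}$ are determined by \eqref{decomp}, and for $0\leq i\leq n$,
\[
\lim_{e\to\infty}\frac{c_{i,e}}{p^{de}}=\frac{\dim_kV_i}{|G|}=\frac{\rank_RM_i}{|G|}.
\]
\end{thm}

Their proof obtains uniqueness from an equivalence of categories of reflexive modules, which rests on Auslander's theorem.
It takes the existence of the limit from \cite{SVdB,Yao}, and evaluates the limit along a subsequence by the orthogonality relations for Brauer characters.
A.~Caminata and A.~De~Stefani \cite{CDS} evaluated the character sum for all $e$ and showed that $c_{i,e}$ is a quasi-polynomial in $q$.
Hashimoto and P.~Symonds \cite{HS} gave another proof, valid also when $p$ divides $|G|$.
They split off copies of $S\otimes kG$ and pass to a limit in a normed Grothendieck group.
Hashimoto and F.~Kobayashi \cite{HK} extended this to finite group schemes.

The aim of this paper is an elementary proof of Theorem~\ref{HN}.
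We use an identity (Lemma~\ref{interp}) that expresses a multiple $\delta u$ of any element $u$ as a combination of $|G|$ invariants, with coefficients independent of $u$.
Here $\delta$ is a product of $|G|-1$ linear forms.
This has two consequences.

\begin{itemize}
\item The possible $\delta$ have no common factor. Hence a map between modules of covariants extends to the ambient free $S$-modules, and the multiplicities are unique.
\item Multiplication by $\delta$ has a small kernel on a truncated polynomial ring. Hence the invariants fill nearly $1/|G|$ of any tensor product of that ring with a representation, and this forces the limits.
\end{itemize}

Section~\ref{unique} treats the first point and Section~\ref{signature} the second (see Theorem~\ref{main}).
Besides basic algebra, we use only Maschke's theorem, Schur's lemma and the equality $\sum_i(\dim_kV_i)^2=|G|$.
In particular, \eqref{decomp} is proved again, and the references serve only for attribution.

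\section{Uniqueness of the multiplicities}\label{unique}

We begin by attaching a representation to ${}^eR$.
Let $S^{1/q}$ be the ring of $q$-th roots of elements of $S$.
For any basis $x_1,\dots,x_d$ of $V$, it is the polynomial ring over $k$ in the elements $y_i=x_i^{1/q}$, which have degree $1/q$.
Thus it is $S$-free of rank $q^d$.
The rule $g(f^{1/q})=(gf)^{1/q}$ extends the action of $G$ on $S$ to a graded action on $S^{1/q}$, with invariant subring $R^{1/q}\cong{}^eR$.
So $G$ acts on the $q^d$-dimensional $k$-algebra
\begin{equation}\label{B}
B_e=S^{1/q}/\fkm S^{1/q}=k[y_1,\dots,y_d]/(y_1^q,\dots,y_d^q).
\end{equation}

\begin{prop}\label{compare}
For integers $c_0,\dots,c_n\geq0$, the conditions below are equivalent.
\begin{enumerate}
\item ${}^eR\cong\bigoplus_iM_i^{\oplus c_i}$ as $R$-modules.
\item $B_e\cong\bigoplus_iV_i^{\oplus c_i}$ as representations of $G$.
\end{enumerate}
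\end{prop}

This is part of \cite[Proposition~2.2]{HN}. We shall derive it from the following identity.
If $G$ acts on a commutative ring $A$, a $(G,A)$-module is an $A$-module $N$ with an additive $G$-action such that $g(au)=(ga)(gu)$.
For $u\in N$ and $x\in A$, put
\[
\tr(u)=\sum_{g\in G}gu\in N^G,\qquad \delta(x)=\prod_{g\neq1}(x-gx)\in A.
\]

\begin{lem}\label{interp}
Let $x\in A$, and write $\prod_{g\neq1}(T-gx)=\sum_{j=0}^{m-1}b_jT^j$ in $A[T]$.
Then every element $u$ of a $(G,A)$-module satisfies
\begin{equation}\label{key}
\delta(x)\,u=\sum_{j=0}^{m-1}b_j\tr(x^ju).
\end{equation}
\end{lem}

\begin{proof}
Call the polynomial $P$. The right side is $\sum_{g\in G}P(gx)\,gu$.
We have $P(gx)=0$ for $g\neq1$, and $P(x)=\delta(x)$.
\end{proof}

\begin{rem}
The identity is classical Lagrange interpolation.
When $\delta(x)$ is a unit, the elements $b_j/\delta(x)$ and $x^j$ are Galois coordinates in the sense of Chase, Harrison and Rosenberg \cite[Theorem~1.3]{CHR}.
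Such expressions for products of differences also occur in work on Auslander's theorem.
See He and Zhang \cite[Section~3]{HZ}, and \cite[Section~2]{GKMW}, which follows an argument of Brown and Lorenz.
\end{rem}

\begin{lem}\label{coprime}
For each prime element $\pi$ of $S$, there is $x\in V$ such that $\pi$ does not divide $\delta(x)$.
In particular, $\delta(x)\neq0$ for some $x\in V$.
\end{lem}

\begin{proof}
The space $V\cap\pi S$ has dimension at most one, while $(1-g)V$ has dimension at least two for $g\neq1$.
So $\{x\in V\mid x-gx\in\pi S\}$ is a proper subspace for each $g\neq1$.
As $k$ is infinite, some $x$ lies in none of these subspaces.
\end{proof}

Part (1) of the next statement is Galois descent, and part (2) is a form of Auslander's theorem (cf.\ \cite{Aus}, \cite[Theorem~4.2]{IT}).
Both follow directly from \eqref{key}.

\begin{prop}\label{extend}
Let $U$ and $U'$ be representations of $G$.
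\begin{enumerate}
\item $\rank_RM(U)=\dim_kU$.
\item Each $R$-linear map $\phi\colon M(U)\to M(U')$ extends uniquely to a $(G,S)$-linear map $S\otimes U\to S\otimes U'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ be the fraction field of $S$. By \eqref{key},
\begin{equation}\label{span}
\delta(x)(S\otimes U)\subset S\cdot M(U)\qquad\text{for all }x\in V.
\end{equation}

(1) We show that the multiplication map $\mu\colon L\otimes_RM(U)\to L\otimes U$ is bijective.
Fix $x\in V$ with $\delta(x)\neq0$. Then \eqref{span} shows that $\mu$ is onto.
Suppose $z=\sum_as_a\otimes v_a\in\ker\mu$, with $v_a\in M(U)$. Clearing denominators, we may assume $s_a\in S$.
Apply \eqref{key} to each $s_a$. Since $\tr(x^js_a)\in R$ and $v_a$ is invariant,
\[
\delta(x)z=\sum_{j,a}b_j\otimes\tr(x^js_a)v_a=\sum_jb_j\otimes\tr\Bigl(x^j\sum_as_av_a\Bigr)=0.
\]
Hence $z=0$.

(2) As $\mu$ is bijective, $\phi$ has a unique $L$-linear extension $\psi\colon L\otimes U\to L\otimes U'$.
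It commutes with each $g\in G$, because $g\psi g^{-1}$ is also such an extension.
By \eqref{span}, we have $\delta(x)\psi(S\otimes U)\subset S\otimes U'$ for all $x\in V$.
Take the matrix of $\psi$ in bases of $U$ and $U'$, and write its entries in lowest terms.
Every denominator then divides every $\delta(x)$, so it is a unit by Lemma~\ref{coprime}.
Thus $\psi(S\otimes U)\subset S\otimes U'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{compare}]
We first follow \cite{SVdB}.
By Maschke's theorem, $\fkm S^{1/q}$ has a graded $G$-stable complement $W\cong B_e$ in $S^{1/q}$.
The multiplication map $S\otimes W\to S^{1/q}$ is $(G,S)$-linear, and it is onto by induction on the degree.
Both sides are $S$-free of rank $q^d$, so
\begin{equation}\label{free}
S^{1/q}\cong S\otimes B_e\qquad\text{as $(G,S)$-modules.}
\end{equation}
Taking invariants gives ${}^eR\cong M(B_e)$.

It remains to see that $M(U)\cong M(U')$ implies $U\cong U'$.
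Extend an isomorphism and its inverse by Proposition~\ref{extend}.
The extensions are mutually inverse by uniqueness, and reducing them modulo $\fkm$ gives $U\cong U'$.
\end{proof}

\begin{cor}\label{mult}
A decomposition \eqref{decomp} exists, and in any such decomposition
\[
c_{i,e}=\dim_k\Hom_G(V_i,B_e)=\dim_k(B_e\otimes V_i^*)^G.
\]
\end{cor}

\begin{proof}
Combine Proposition~\ref{compare} with Maschke's theorem and Schur's lemma.
\end{proof}

\begin{rem}
Although we do not need it, Proposition~\ref{extend} also shows that $M_i$ is indecomposable.
An idempotent endomorphism of $M_i$ extends to an idempotent matrix $E$ over $S$.
By Schur's lemma, $E$ or $1-E$ has all entries in $\fkm$, and an idempotent matrix with entries in $\fkm$ is zero.
\end{rem}

The absence of pseudo-reflections is used only through Lemma~\ref{coprime}, and it cannot be dropped.

\begin{ex}
Let $p$ be odd, and let $G=\{\pm1\}$ act on $S=k[t]$.
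Then $t$ divides $\delta(x)=2x$ for every $x\in V$.
Here $M_1\cong tk[t^2]\cong M_0$, so the multiplicities are not unique.
\end{ex}

\section{Computation of the generalized $F$-signature}\label{signature}

We now estimate the numbers in Corollary~\ref{mult}.

\begin{dfn}[\cite{HN}]
When the limit exists, $s(R,M_i)=\lim_{e\to\infty}c_{i,e}/p^{de}$ is called the generalized $F$-signature of $M_i$ with respect to $R$.
\end{dfn}

\begin{thm}[Main theorem]\label{main}
For $0\leq i\leq n$ and $e\geq0$,
\[
\left|\frac{c_{i,e}}{p^{de}}-\frac{\dim_kV_i}{|G|}\right|\leq\frac{|G|-1}{p^e}.
\]
Consequently $s(R,M_i)$ exists, and
\[
s(R,M_i)=\frac{\dim_kV_i}{|G|}=\frac{\rank_RM_i}{|G|}.
\]
\end{thm}

\begin{rem}
The explicit bound is a by-product of the proof.
The character computation in \cite{CDS} gives the finer order $O(p^{-2e})$ for the error.
\end{rem}

The whole count is contained in one inequality, obtained by applying \eqref{key} to a module of finite length.
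The idea that one fixed multiplier costs only $O(q^{d-1})$ dimensions is standard in Hilbert--Kunz theory \cite{Mon}.
We are not aware of an earlier use of \eqref{key} for this count.

\begin{prop}\label{lower}
Every representation $U$ of $G$ satisfies
\[
m\cdot\dim_k(B_e\otimes U)^G\geq\bigl(q^d-(m-1)q^{d-1}\bigr)\dim_kU.
\]
\end{prop}

\begin{proof}
Choose $x\in V$ with $\delta(x)\neq0$, and let $y$ be the class of $x^{1/q}$ in $B_e$.
Lemma~\ref{interp}, for $y\in B_e$ and $N=B_e\otimes U$, gives
\[
\delta(y)B_e\otimes U\subset b_0N^G+\cdots+b_{m-1}N^G.
\]
Hence $\dim_k(\delta(y)B_e)\cdot\dim_kU\leq m\dim_kN^G$.

The element $\delta(y)$ is the product of the classes of $(x-gx)^{1/q}$ for $g\neq1$.
Each $x-gx$ is nonzero, so it can be taken as the first vector $x_1$ of a basis of $V$.
By \eqref{B}, multiplication by $y_1$ on $B_e$ has a kernel of dimension $q^{d-1}$.
A composite of $m-1$ such maps has a kernel of dimension at most $(m-1)q^{d-1}$.
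Therefore $\dim_k\delta(y)B_e\geq q^d-(m-1)q^{d-1}$.
\end{proof}

These lower bounds almost exhaust $B_e$, so they give the upper bounds as well.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $r_i=\dim_kV_i$ and $\eta=(m-1)/q$.
By Corollary~\ref{mult} and Proposition~\ref{lower} with $U=V_i^*$,
\[
\varepsilon_i:=\frac{c_{i,e}}{q^d}-\frac{r_i}{m}(1-\eta)\geq0.
\]
Since $\sum_ir_ic_{i,e}=\dim_kB_e=q^d$ and $\sum_ir_i^2=m$, we have $\sum_ir_i\varepsilon_i=\eta$.
In particular $\varepsilon_i\leq\eta$. Thus
\[
\frac{c_{i,e}}{q^d}-\frac{r_i}{m}=\varepsilon_i-\frac{r_i}{m}\,\eta
\]
is a difference of two numbers in $[0,\eta]$. This is the stated bound.
Now let $e\to\infty$, and use $\rank_RM_i=r_i$ from Proposition~\ref{extend}.
\end{proof}

This completes the proof of Theorem~\ref{HN}.
The same count applies to ${}^eM_i$ and recovers \cite[Corollary~3.9]{HN}.

\begin{cor}
There are unique integers $d^i_{j,e}\geq0$ with ${}^eM_i\cong\bigoplus_jM_j^{\oplus d^i_{j,e}}$, and
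\[
\lim_{e\to\infty}\frac{d^i_{j,e}}{p^{de}}=\frac{\dim_kV_i\cdot\dim_kV_j}{|G|}.
\]
\end{cor}

\begin{proof}
Let ${}^eV_i$ be $V_i$ with the same $G$-action and with $\alpha\in k$ acting as $\alpha^q$.
It has dimension $r_i$, as $k$ is perfect.
The map $s\otimes v\mapsto s^{1/q}\otimes v$ and \eqref{free} give isomorphisms of $(G,S)$-modules
\[
{}^e(S\otimes V_i)\cong S^{1/q}\otimes{}^eV_i\cong S\otimes B_e\otimes{}^eV_i.
\]
So ${}^eM_i\cong M(B_e\otimes{}^eV_i)$.
As in the proof of Proposition~\ref{compare}, the number $d^i_{j,e}$ must be the multiplicity of $V_j$ in $B_e\otimes{}^eV_i$.
Hence $\sum_jr_jd^i_{j,e}=r_iq^d$, and Proposition~\ref{lower} with $U={}^eV_i\otimes V_j^*$ gives $d^i_{j,e}/(r_iq^d)\geq r_j(1-\eta)/m$.
The proof of Theorem~\ref{main} now applies with $d^i_{j,e}/r_i$ in place of $c_{j,e}$.
\end{proof}

\end{document}
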